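\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rem}{rem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}{Example}
\newtheorem*{ex1}{Example 1 (cont.)}
\newtheorem*{ex2}{Example 2 (cont.)}

\title{Systems of Discrete Differential Equations,\\
Algebraicity by Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the solutions of a system of $n\geq1$ discrete
differential equations of order $k\geq1$ with one catalytic variable are
algebraic. This was proved constructively by Bousquet-M\'elou and Jehanne for
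$n=1$ and by Notarantonio and Yurkevich for all $n$, in both cases by deforming
the equations and studying the roots of a kernel. Our proof needs neither a
deformation nor roots. We divide the solution by a Weierstrass polynomial, and
observe that the coefficients of the divisor and of the remainder satisfy an
explicit polynomial system whose Jacobian matrix is unitriangular modulo~$t$.
The argument works over every field and gives a bound on the algebraicity degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Context and motivation}

Let $\K$ be a field and $a\in\K$. On the ring $\K[u][[t]]$ consider the operators
\[
\Delta_aF:=\frac{F(t,u)-F(t,a)}{u-a},\qquad
\nabla_a^kF:=(F,\Delta_aF,\dots,\Delta_a^kF).
\]
A \emph{system of discrete differential equations} (DDEs) of order $k$, with
\emph{catalytic variable}~$u$, is a system
\begin{equation}\label{eq:system}
F_i=f_i(u)+t\cdot Q_i(\nabla_a^kF_1,\dots,\nabla_a^kF_n,t,u),
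\qquad i=1,\dots,n,
\end{equation}
where the $f_i$ and $Q_i$ are given polynomials. Recursive decompositions of
planar maps, lattice paths and orientations often lead to such systems
\cite{BMJ06,BBDP17,BK20}.

\begin{ex}\label{ex:const}
The generating function of $2$-constellations satisfies
$F=1+tuF^2+tu\Delta_1F$; see \cite[\S5.3]{BMJ06} and \cite[Example~1]{NY25}.
The series of interest is $F(t,1)$.
\end{ex}

After clearing denominators, \eqref{eq:system} consists of $n$ polynomial
relations between the $F_i$ and $nk$ further unknown series, namely the first $k$
Taylor coefficients of each $F_i$ at $u=a$. So $nk$ relations are missing. They
are usually obtained by substituting for $u$ the roots of a certain determinant,
the \emph{kernel}. One must then show that there are enough distinct roots, and
that the new relations are independent. Without changing the system, the first
of these statements is false in general.

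\begin{ex}\label{ex:double}
The kernel of the system
\[
F_1=1+t\,(uF_1+\Delta_0F_1),\qquad F_2=t\,(F_1^2+uF_2+\Delta_0F_2)
\]
is $(u-t(1+u^2))^2$. It has only one root that can be substituted for $u$,
whereas two relations are missing.
\end{ex}

\paragraph{Main goal:} We look for a proof of algebraicity in which it does not
matter whether the roots are distinct, and in which the independence of the
relations can be read off at $t=0$.

\subsection{Previous works}

Bousquet-M\'elou and Jehanne \cite[Theorem~3]{BMJ06} proved algebraicity for
$n=1$ in characteristic~$0$, and Buchacher and Kauers \cite{BK20} treated linear
systems. Notarantonio and Yurkevich \cite[Theorem~1]{NY25} gave a constructive
proof for all systems \eqref{eq:system} in characteristic~$0$. They deform the
system so that the kernel has $nk$ distinct roots in Puiseux series, and write one
copy of the equations for each root. Most of their proof is a valuation analysis
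showing that the resulting Jacobian determinant is nonzero.

Algebraicity also follows from Popescu's nested approximation theorem
\cite{Popescu86}; see \cite[Theorem~16]{BBDP17}. The case needed here, where the
smaller set of variables consists of $t$ alone, is older and easier: see Denef and
Lipshitz \cite[Theorem~5.1]{DL80} and the survey \cite[Theorem~5.18]{Rond18}.
This route still rests on Artin approximation.

For $n=k=1$ a simple description is known. Drmota, Noy and Yu
\cite[Proposition~2]{DNY22} rewrote the equations of \cite{BMJ06} as an ordinary
fixed-point system in three unknowns, and Duchi and Schaeffer \cite{DS24} explained
a closely related system bijectively. The system constructed below extends that of
\cite{DNY22} to all $n$ and $k$.

Our tools are classical. The kernel is, up to sign and a power of $u$, the
determinant used in \cite{NY25}. Multiplying equations by the adjugate of their
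Jacobian matrix, and applying Weierstrass division modulo the square of its
determinant, is a device from the proof of Artin's approximation theorem
\cite{Artin69}. In free probability, Anderson \cite[\S7]{Anderson14} used division
by a squared polynomial and the Weierstrass theorems to build a system to which the
Jacobian criterion applies.

\subsection{Contributions}

Our main contribution is a new proof of the following theorem. In
characteristic~$0$ it is \cite[Theorem~1]{NY25}.

\begin{thm}\label{thm:main}
Let $\K$ be any field, $a\in\K$ and $n,k\geq1$. Let $f_1,\dots,f_n\in\K[u]$, and
let $Q_1,\dots,Q_n$ be polynomials over $\K$ in $n(k+1)+2$ variables. Then
\eqref{eq:system} has exactly one solution $(F_1,\dots,F_n)\in\K[u][[t]]^n$, and
every $F_i$ is algebraic over $\K(t,u)$.
\end{thm}

The new observation is that, for \eqref{eq:system}, Artin's device produces
equations that are already in solved form at $t=0$, provided that the solution is
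truncated at the right degree. No approximation theorem is then needed. Apart from
Taylor's formula and Cramer's rule, the only result that we use without proof is the
Jacobian criterion (Lemma~\ref{lem:jac}), with which the proofs in
\cite{BMJ06,NY25} also end.

The proof is constructive, and B\'ezout's inequality turns it into a degree bound.

\begin{thm}\label{thm:bound}
In Theorem~\ref{thm:main}, let $\delta\geq1$ bound the total degrees of all the
$f_i$ and $Q_i$. Then the field $\K(t,u)(F_1,\dots,F_n)$ has degree at most
$\delta^n\,\bigl(n(n+1)k\delta\bigr)^{nk(n+2)}$ over $\K(t,u)$. If $\K$ is
effective, nonzero annihilating polynomials of $F_i(t,u)$ and of $F_i(t,a)$ can be
computed by elimination from an explicit polynomial system.
\end{thm}

The exponent of $\delta$ is $nk(n+2)+n$, compared with $n^2k^2(n+2)+n$ in
\cite[Theorem~2]{NY25}. That theorem also counts arithmetic operations, a question
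that we do not treat.

\paragraph{Structure of the paper:} Section~\ref{sec:strategy} illustrates the
method for one equation of order one. Section~\ref{sec:proofs}, which is logically
independent of it, contains the proofs. Section~\ref{sec:conclusion} lists some
questions.

\paragraph{Notations:} We put $A:=\K[u][[t]]$ and $N:=nk$. The ring $A$ contains
the ring $\K[[t]][u]$ of polynomials in $u$. For polynomials $h,g$ in $u$ over a
commutative ring, with $g$ monic, $\rem(h,g)$ is the remainder of the Euclidean
division of $h$ by~$g$. It commutes with specialization of the coefficients.
Remainders and congruences of vectors and matrices are taken entrywise. The adjugate
of a square matrix $M$ is $\adj M$, so that $(\adj M)M=(\det M)I$. The argument of
$Q_i$ that receives $\Delta_a^jF_\ell$ is called $y_{\ell,j}$.

\section{General strategy and application to a first example}\label{sec:strategy}

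Take $n=k=1$ and $a=0$, and write the equation as $E(F)=0$, where
\[
E(X):=X-f-t\,Q(X,\Delta_0X,t,u).
\]
Write $Q_0,Q_1,Q_u$ for the derivatives of $Q$ in its first, second and last
arguments. The kernel is $u-t(uQ_0+Q_1)$, evaluated at $(F,\Delta_0F,t,u)$. It has
one root $u=U\in t\K[[t]]$.

We replace $F$ by the polynomial $r=z+Wu$ that agrees with it at $u=0$ and at
$u=U$; more precisely, $r$ is the remainder of $F$ modulo $u(u-U)$. This does not
change the kernel modulo $u-U$. It changes $E$, to first order, by a multiple of
$u-U$ times the kernel. Hence $E(r)$ is divisible by $(u-U)^2$. Putting $V:=z+WU$,
we obtain
\[
U=t\,(UQ_0+Q_1),\qquad V=f(U)+t\,Q,\qquad W=f'(U)+t\,(WQ_0+Q_u),
\]
where $Q$ and its derivatives are evaluated at $(V,W,t,U)$. This is the system of
\cite{DNY22}. At $t=0$ it reads $U=0$, $V=f(U)$, $W=f'(U)$, so its Jacobian matrix
is invertible. Therefore $F(t,0)=z=V-UW$ is algebraic.

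\begin{ex1}
After the substitution $u\to u+1$, we find
\[
\begin{cases}
U=t(1+U)(1+2UV),\\
V=1+t(1+U)(V^2+W),\\
W=t\bigl(2(1+U)VW+V^2+W\bigr).
\end{cases}
\]
Thus $U=t+3t^2+\cdots$, $W=t+5t^2+\cdots$ and $V=1+t+4t^2+20t^3+\cdots$. The
series counting $2$-constellations is $V-UW=1+t+3t^2+12t^3+\cdots$.
\end{ex1}

In general we replace $u-U$ by a monic factor $p$ of the kernel, of degree $N$,
and $r$ by the remainder of $F$ modulo $u^kp$. The unknowns are the
\emph{coefficients} of $p$ and $r$, so the roots of $p$ never appear.

\begin{ex2}
Here $p=(u-U)^2$ with $U=t(1+U^2)$, and $r$ is a pair of polynomials of degree at
most $2$. Their $2+6$ coefficients satisfy the eight equations $\cS_1,\cS_2$ below,
whose Jacobian matrix is invertible despite the double root.
\end{ex2}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:bound}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

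The coefficient of $t^m$ on the right of \eqref{eq:system} involves only the
coefficients of $t^0,\dots,t^{m-1}$ in the $F_i$. So there is exactly one solution
$F=(F_1,\dots,F_n)\in A^n$. After the substitution $u\to u+a$ we may assume that
$a=0$. We write $\Delta:=\Delta_0$, and note that
\begin{equation}\label{eq:shift}
\Delta^j(u^kH)=u^{k-j}H\qquad(H\in A,\ 0\leq j\leq k).
\end{equation}
For a vector $X=(X_1,\dots,X_n)$, let $[X]$ stand for the list of arguments
$(\nabla_0^kX_1,\dots,\nabla_0^kX_n,t,u)$. Define a column vector and an
$n\times n$ matrix by
\[
E(X):=X-f-t\,Q[X],\qquad
J(X):=u^kI-t\left(\sum_{j=0}^ku^{k-j}\,
\frac{\partial Q_i}{\partial y_{\ell,j}}[X]\right)_{1\leq i,\ell\leq n}.
\]
Then $E(F)=0$, and the kernel is $\det J(F)$. For every $X$ we have
\begin{equation}\label{eq:modt}
\det J(X)\equiv u^N,\qquad \adj J(X)\cdot E(X)\equiv u^{N-k}(X-f)\pmod t.
\end{equation}

We need Weierstrass division and preparation in $A$, and recall their proof.

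\begin{lem}\label{lem:div}
Let $g\in A$ satisfy $g\equiv u^d\pmod t$.
\begin{enumerate}
\item[(a)] Every $h\in A$ can be written in exactly one way as $h=gq+s$, with
$q\in A$ and with $s\in\K[[t]][u]$ of degree less than $d$.
\item[(b)] In $A$, the element $g$ is divisible by a monic polynomial
$p\in\K[[t]][u]$ of degree $d$ such that $p\equiv u^d\pmod t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let subscripts denote coefficients of powers of $t$. The equation $h=gq+s$ says that
$h_m-\sum_{i=1}^mg_iq_{m-i}=u^dq_m+s_m$ for all $m$. With $\deg s_m<d$, this
determines the polynomials $q_m$ and $s_m$ recursively, which proves (a). For (b),
take $h=u^d$. Then $q_0=1$ and $s_0=0$. So $q$ is a unit of $A$, and $p:=u^d-s=gq$
has the required properties.
\end{proof}

By \eqref{eq:modt} and Lemma~\ref{lem:div}(b), the kernel $\det J(F)$ is divisible
by a monic $p\in\K[[t]][u]$ of degree $N$ with $p\equiv u^N\pmod t$. Dividing each
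$F_i$ by $u^kp$, we write
\begin{equation}\label{eq:Fr}
F=r+u^kp\,G,\qquad G\in A^n,\quad r\in\K[[t]][u]^n,\quad \deg_ur_i<N+k.
\end{equation}

\begin{lem}\label{lem:key}
We have
\[
\rem\bigl(\det J(r),\,p\bigr)=0\qquad\text{and}\qquad
\rem\bigl(\adj J(r)\cdot E(r),\,p^2\bigr)=0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:shift} and \eqref{eq:Fr},
\begin{equation}\label{eq:DeltaF}
\Delta^jF=\Delta^jr+p\,u^{k-j}G\qquad(0\leq j\leq k).
\end{equation}
Hence $J(r)\equiv J(F)\pmod p$, and so $p$ divides $\det J(r)$ in $A$. Taylor's
formula at first order and \eqref{eq:DeltaF} give
\[
0=E(F)\equiv E(r)+p\,J(r)\,G\pmod{p^2}.
\]
Multiplying on the left by $\adj J(r)$, we get
\[
\adj J(r)\cdot E(r)\equiv-p\det J(r)\,G\equiv0\pmod{p^2}.
\]
Both $\det J(r)$ and the entries of $\adj J(r)\cdot E(r)$ lie in $\K[[t]][u]$. By
the uniqueness in Lemma~\ref{lem:div}(a), their divisibility in $A$ by $p$ and by
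$p^2$, respectively, means that the Euclidean remainders vanish.
\end{proof}

We now read these identities as polynomial equations. Introduce indeterminates
$\bp_j$, $\br_{i,j}$ and $\bx_i$, and set
\[
\bp:=u^N+\sum_{j=0}^{N-1}\bp_ju^j,\qquad
\br_i:=\sum_{j=0}^{N+k-1}\br_{i,j}u^j\quad(1\leq i\leq n).
\]
The formulas for $E$ and $J$ make sense at $\br=(\br_1,\dots,\br_n)$, and give
polynomials in $u$, $t$ and the $\br_{i,j}$. Let $\cS$ consist of the following
three groups of polynomials:
\begin{itemize}
\item[$\cS_1$:] the coefficients of $u^0,\dots,u^{N-1}$ in
$-\rem\bigl(\det J(\br),\bp\bigr)$;
\item[$\cS_2$:] the coefficients of $u^{N-k},\dots,u^{2N-1}$ in each entry of
$\rem\bigl(\adj J(\br)\cdot E(\br),\bp^2\bigr)$;
\item[$\cS_3$:] for $1\leq i\leq n$, the polynomial
$\bx_i-f_i-t\,Q_i\Bigl(\bigl(\Delta^j\br_\ell+u^{-j}(\bx_\ell-\br_\ell)\bigr)_{\ell,j},
\,t,\,u\Bigr)$.
\end{itemize}
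The groups have $N$, $n(N+k)$ and $n$ members, that is, one for each $\bp_j$, each
$\br_{i,j}$ and each~$\bx_i$. We regard $\cS$ as a square system in these unknowns,
with coefficients in $\K(u)[t]$.

Let $\alpha$ be the point formed by the coefficients of $p$, the coefficients of $r$
and the series~$F_i$. Its coordinates lie in $\K(u)[[t]]$. It is a zero of $\cS_1$
and $\cS_2$ by Lemma~\ref{lem:key}. It is a zero of $\cS_3$ because $E(F)=0$ and, by
\eqref{eq:Fr} and \eqref{eq:DeltaF}, $\Delta^jF=\Delta^jr+u^{-j}(F-r)$.

\begin{lem}\label{lem:triangular}
Modulo $t$, the Jacobian matrix of $\cS$ is triangular with ones on the diagonal.
\end{lem}

\begin{proof}
Set $t=0$ and use \eqref{eq:modt}. The polynomial defining $\cS_1$ becomes
\[
-\rem(u^N,\bp)=\bp-u^N.
\]
Since $u^{N-k}\br_i$ has degree less than $2N=\deg_u\bp^2$, the vector defining
$\cS_2$ becomes
\[
\rem\bigl(u^{N-k}(\br-f),\bp^2\bigr)=u^{N-k}\br-\rem(u^{N-k}f,\bp^2).
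\]
Hence the members of $\cS_1$, $\cS_2$ and $\cS_3$ become, respectively,
\[
\bp_j,\qquad \br_{i,j}-c_{i,j}(\bp_0,\dots,\bp_{N-1}),\qquad \bx_i-f_i(u),
\]
for some polynomials $c_{i,j}$. The claim follows.
\end{proof}

It remains to apply the Jacobian criterion.

\begin{lem}[{\cite[Chapter~VIII, Proposition~5.3]{Lang02}}]\label{lem:jac}
Let $\LL$ be a field and $P_1,\dots,P_m\in\LL[z_1,\dots,z_m]$. Let $\alpha$ be a
common zero of the $P_i$, with coordinates in an extension field of $\LL$. If
$\det(\partial P_i/\partial z_j)$ does not vanish at $\alpha$, then the coordinates
of $\alpha$ are separable algebraic over $\LL$.
\end{lem}

By Lemma~\ref{lem:triangular}, the Jacobian determinant of $\cS$ at $\alpha$ lies in
$1+t\,\K(u)[[t]]$, so it is nonzero. Lemma~\ref{lem:jac}, applied to
$\LL=\K(t,u)\subset\K(u)((t))$, shows that all coordinates of $\alpha$ are algebraic
over $\K(t,u)$. The series $F_1,\dots,F_n$ are among them. \qed

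\subsection{Proof of Theorem~\ref{thm:bound}}

The substitution $u\to u+a$ does not change total degrees, so we keep $a=0$ and the
notation above.

\medskip\noindent\textbf{Algebraicity degree bound:}
To bound the degrees in $\cS_1$ and $\cS_2$, count the total degree in $u$, the
$\bp_j$ and the $\br_{i,j}$ together, treating $t$ as a constant. Put
$e:=N+k=(n+1)k$. Each $\Delta^j\br_\ell$ has degree at most $e$. So the entries of
$E(\br)$ have degree at most $\delta e$, and those of $J(\br)$ have degree at most
$k+(\delta-1)e\leq\delta e$. Thus $\det J(\br)$ and the entries of
$\adj J(\br)\cdot E(\br)$ have degree at most $n\delta e$. Euclidean division by
$\bp$ or $\bp^2$ does not increase the total degree, because these polynomials have
total degrees $N$ and $2N$, equal to their degrees in $u$. Therefore the $nk(n+2)$
members of $\cS_1\cup\cS_2$ have degree at most $n\delta e$. The $n$ members of
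$\cS_3$ have degree at most $\delta$ in the unknowns, since the arguments of $Q_i$
are of degree at most $1$ in them.

By Lemma~\ref{lem:jac}, the extension $\K(t,u)(\alpha)$ of $\K(t,u)$ is separable.
Its degree is thus the number of conjugates of $\alpha$. Each conjugate is a zero of
$\cS$ with nonzero Jacobian determinant, hence an isolated zero. B\'ezout's
inequality \cite[Theorem~1]{Heintz83} implies that $m$ polynomials in $m$ variables,
of degrees at most $d_1,\dots,d_m$, have at most $d_1\cdots d_m$ isolated common
zeros over an algebraically closed field. This gives the bound
$\delta^n(n\delta e)^{nk(n+2)}$.

\medskip\noindent\textbf{Annihilating polynomials:}
Let $D$ be the Jacobian determinant of $\cS$, and let $w$ be a new unknown. The ideal
$\langle\cS,\,wD-1\rangle$ over $\K(t,u)$ has finitely many zeros, since each of them
is isolated, and $(\alpha,1/D(\alpha))$ is one of them. Eliminating all unknowns
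except $\bx_i$, for instance with a Gr\"obner basis, yields a nonzero polynomial that
annihilates $F_i$. The subsystem $\cS_1\cup\cS_2$ is a square system over $\K(t)$
whose Jacobian matrix is also unitriangular modulo~$t$. The same procedure, applied
to it and to the unknown $\br_{i,0}$, yields a nonzero polynomial over $\K(t)$ that
annihilates $r_i(t,0)$. By \eqref{eq:Fr}, this series is $F_i(t,0)$. \qed

\section{Conclusion and future works}\label{sec:conclusion}

Every system of DDEs reduces, with no genericity assumption and in every
characteristic, to the system $\cS_1\cup\cS_2$ of $nk(n+2)$ ordinary polynomial
equations over $\K[t]$. The reduction suggests two questions.

\paragraph{Algorithmic part:} The system has as many unknowns as the duplicated
system of \cite{NY25}. It has no deformation parameter, and its unknowns are not
permuted by a reordering of the roots. We have not tested whether this makes
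elimination faster in practice.

\paragraph{Theoretical part:} For $n=k=1$, the system of Section~\ref{sec:strategy}
has nonnegative coefficients whenever $f$ and $Q$ do. This is the starting point of
the asymptotic results of \cite{DNY22}. In general, Euclidean division introduces
signs, and it would be useful to know when a change of unknowns removes them.

\end{document}
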